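\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Cone singularities and the spectrum of Hopf--Berger spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

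\begin{abstract}
We show that the Laplace spectrum does not detect whether a closed cone-manifold is singular. A homogeneous metric of positive curvature on the five-sphere is isospectral to the product of a round three-sphere with a branched double cover of a round two-sphere. This metric is the canonical variation of the Hopf fibration for which the transvections of the fiber extend to the total space, and no other Berger metric has such a partner. We also obtain examples in every dimension at least five.
\end{abstract}

\maketitle

\section{Introduction}

Two compact spaces are \emph{isospectral} if their Laplace operators on functions have the same eigenvalues with the same multiplicities. A property is \emph{audible} if it is determined by these eigenvalues. Dimension and volume are audible, while the local geometry and the topology of a smooth manifold in general are not, see e.g.~\cite{Schueth,AYY,CL}. Once singular spaces are allowed, there is a more basic question:
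\begin{center}
\emph{Can a space with singularities be isospectral to a smooth closed Riemannian manifold?}
\end{center}
We consider it for the mildest singularities. By a \emph{closed cone-manifold} we mean a closed connected manifold with a metric that is smooth away from a closed submanifold $S$ of codimension two, and is asymptotic near $S$ to
\[
g_S+dr^2+c^2r^2\,d\varphi^2 .
\]
Here $(r,\varphi)$ are polar coordinates normal to $S$, and $c\neq1$ is a positive, locally constant function on $S$. The number $2\pi c$ is the \emph{cone angle}, and the space is \emph{singular} if $S\neq\emptyset$. Its Laplacian is the Friedrichs extension, see \S\ref{subsec:cone}. The spectral theory of such spaces goes back to Cheeger~\cite{Cheeger}.

The question has been studied in several settings, and the results point towards audibility. Corners of simply connected planar domains can be heard~\cite{LR}. An orbifold with singularities is not isospectral to a manifold with which it has a common Riemannian cover~\cite{GR}, see also~\cite{Sutton}, nor to any manifold if it has a primary singular stratum of odd codimension~\cite{DGGW}. The detection of singularities by the heat trace was investigated by Br\"uning and Lesch~\cite{BL} for algebraic curves, and by Suleymanova~\cite{Suleymanova} for isolated conical singularities. In the opposite direction, a circle can be isospectral to other metric graphs~\cite{Pistol}, but these are not topological manifolds. We know of no earlier example of a singular closed cone-manifold that is isospectral to a smooth manifold.

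The main goal of this article is to give one. Let $\s S^{2n+1}_\tau$ be the \emph{Hopf--Berger sphere} obtained from the unit sphere by multiplying the metric along the circles of the Hopf fibration by $\tau>0$. Let $\s S^d(\kappa)$ be the round sphere of curvature $\kappa$. Finally, let $\Sigma(c,\kappa)$ be the \emph{spindle}
\begin{equation}\label{eq:spindle}
\Sigma(c,\kappa)=\bigl(\s S^2,\ \kappa^{-1}(dr^2+c^2\sin^2 r\,d\varphi^2)\bigr),\qquad r\in[0,\pi],\quad \varphi\in\R/2\pi\Z .
\end{equation}
It has curvature $\kappa$ away from the two poles, where the cone angle is $2\pi c$. In particular, $\Sigma(2,\kappa)$ is the double cover of $\s S^2(\kappa)$ branched at two antipodal points.

\begin{TheoremA}
The smooth homogeneous space $\s S^5_{1/2}$ is isospectral to the cone-manifold
\[
X=\s S^3(2)\times\Sigma(2,8),
\]
which has cone angle $4\pi$ along two disjoint three-spheres. In particular, the presence of singularities in a closed cone-manifold is not audible.
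\end{TheoremA}

Both spaces are connected and simply connected. The first has positive sectional curvature and, by~\cite{BLP}, is determined by its spectrum among homogeneous metrics on compact rank-one symmetric spaces. The second is homeomorphic to $\s S^3\times\s S^2$ and is not isometric to any smooth Riemannian manifold or orbifold. The first eigenvalues are listed in Table~\ref{table}.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
Eigenvalue & $0$ & $6$ & $12$ & $16$ & $22$ & $30$ & $32$\\
\hline
Multiplicity in $\s S^5_{1/2}$ & $1$ & $3+3$ & $8$ & $6+6$ & $15+15$ & $10+10$ & $27$\\
\hline
Multiplicity in $X$ & $1$ & $4+2$ & $4\cdot2$ & $9+3$ & $9\cdot2+4\cdot3$ & $16+4$ & $9\cdot3$\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{The bottom of the common spectrum.}
\label{table}
\end{table}

The value $\tau=\frac12$ also appears in the work of Cidre-D\'iaz, Olmos and Rodr\'iguez-V\'azquez~\cite{CORV} on the index of symmetry. They found that a homogeneous fibration has a distinguished canonical variation, with parameter $\lambda=2$, for which the infinitesimal transvections of the fiber extend to the total space. The obstruction to this extension is a multiple of $2-\lambda$. We observe that, for the Hopf fibration, the same factor is the obstruction to writing the eigenvalues as a sum of two independent terms, see Proposition~\ref{prop:sep}. When it vanishes the whole heat trace factors, see Theorem~\ref{th:factor}, and in dimension five one of the factors belongs to a singular surface. The last step is a symmetrization of multiplicities, similar in spirit to the splitting of determinants into even and odd parts used to compare dimension data in~\cite{LP,AYY}.

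Our second result says that the distinguished variation is the only one that works.

\begin{TheoremB}
Let $\tau,\kappa_1,\kappa_2,c>0$. Then $\s S^5_\tau$ is isospectral to $\s S^3(\kappa_1)\times\Sigma(c,\kappa_2)$ if and only if $\tau=\frac12$, $\kappa_1=2$, $\kappa_2=8$ and $c=2$.
\end{TheoremB}

The isospectrality in Theorem~A is equivariant, and this leads to many more examples.

\begin{TheoremC}
Let $p\geq1$ and $q$ be coprime integers, and let $L$ be the lens space $L(p;1,-1,q)$ with the metric induced by $\s S^5_{1/2}$. Then:
\begin{enumerate}
\item[\textup{(i)}] $L$ is isospectral to a singular closed cone-manifold $X/\Z_p$, where $\Z_p$ acts freely on $X$.
\item[\textup{(ii)}] For every closed connected Riemannian manifold $B$ and every smooth function $f>0$ on $B$, the smooth warped product $B\times_f L$ is isospectral to the singular closed cone-manifold $B\times_f(X/\Z_p)$.
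\end{enumerate}
In particular, singularities of closed cone-manifolds are inaudible in every dimension at least five.
\end{TheoremC}

In all our examples the cone angle is $4\pi$ and the singular set has positive dimension. We do not settle the question for connected orbifolds, whose cone angles are at most $\pi$, nor for isolated conical singularities.

\subsection*{Organization of the paper}
In Section~\ref{sec:prelim} we describe the Laplacian of a cone-manifold (\S\ref{subsec:cone}) and the spectra of spindles (\S\ref{subsec:spindle}) and Hopf--Berger spheres (\S\ref{subsec:HB}). In Section~\ref{sec:canvar} we relate the extension of vertical transvections to the separation of the eigenvalues (\S\ref{subsec:sep}), and we factor the heat trace of the distinguished variation in every odd dimension (\S\ref{subsec:factor}). Section~\ref{sec:proofs} contains the proofs of Theorems~A, B and~C.

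\section{Preliminaries}\label{sec:prelim}

This section contains known material, with short proofs where singularities are involved. Functions are complex valued and Laplacians are non-negative.

\subsection{The Laplacian of a cone-manifold}\label{subsec:cone}
Let $(Y,g)$ be a closed cone-manifold with singular set $S$. The metric $g$ is bounded above and below by positive multiples of a smooth metric. Hence the form
\[
Q(u)=\int_Y|du|^2_g\,d\vol_g
\]
is closed on the usual Sobolev space $W^{1,2}(Y)$. The associated self-adjoint operator is the \emph{Laplacian} $\Delta$ of $Y$, and its spectrum is discrete by Rellich's theorem. Since $S$ has codimension two, a logarithmic cutoff shows that $C_c^\infty(Y\setminus S)$ is dense in $W^{1,2}(Y)$. Thus $\Delta$ is the Friedrichs extension of the Laplace--Beltrami operator of $Y\setminus S$. No weight or potential is involved.

\begin{lemma}\label{lem:basis}
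Let $(u_i)$ be an orthogonal basis of $L^2(Y)$ consisting of functions in $W^{1,2}(Y)$ that are smooth on $Y\setminus S$ and satisfy $\Delta u_i=\mu_iu_i$ there. Then the spectrum of $Y$, with multiplicities, is the family $(\mu_i)$.
\end{lemma}

\begin{proof}
Integration by parts gives $Q(u_i,v)=\mu_i\langle u_i,v\rangle$ for $v\in C^\infty_c(Y\setminus S)$, and by density for all $v\in W^{1,2}(Y)$. So the $u_i$ form a basis of eigenfunctions of $\Delta$.
\end{proof}

In particular, the eigenvalues of the product of $Y$ with a smooth closed manifold are the sums of the eigenvalues of the two factors.

\begin{remark}\label{rem:density}
The ratio between the volume of a small ball and that of a Euclidean ball of the same radius tends to $c$ at a point with cone angle $2\pi c$. In a smooth Riemannian manifold or orbifold this limit is at most $1$. Hence a space with cone angle $4\pi$ is isometric to neither.
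\end{remark}

\subsection{The spectrum of a spindle}\label{subsec:spindle}
The group $\s O_2$ acts isometrically on $\Sigma(c,\kappa)$ by $\varphi\mapsto\pm\varphi+\varphi_0$. The following computation is classical, see e.g.~\cite{SZ}.

\begin{lemma}\label{lem:spindle}
The eigenvalues of $\Sigma(c,\kappa)$, with multiplicities, are
\[
\kappa\,\nu(\nu+1),\qquad\text{where } \nu=\frac{|m|}{c}+j,\quad m\in\Z,\quad j\in\Z_{\geq0}.
\]
The eigenfunction indexed by $(m,j)$ is $e^{im\varphi}$ times a function of $r$ that depends only on $|m|$ and $j$.
\end{lemma}

\begin{proof}
We may assume that $\kappa=1$, so that
$\Delta=-\partial_r^2-\cot r\,\partial_r-(c\sin r)^{-2}\partial_\varphi^2$.
Fix $m$, put $\alpha=|m|/c$, and let $u=e^{im\varphi}(\sin r)^\alpha P(\cos r)$ for a polynomial $P$. Away from the poles we have
\[
\Delta u=e^{im\varphi}(\sin r)^\alpha(\mathcal LP)(\cos r),\qquad
\mathcal L=-(1-x^2)\partial_x^2+2(\alpha+1)x\,\partial_x+\alpha(\alpha+1).
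\]
The Gegenbauer polynomial of degree $j$ for the weight $(1-x^2)^\alpha$ is an eigenfunction of $\mathcal L$ with eigenvalue $(\alpha+j)(\alpha+j+1)$. These polynomials form an orthogonal basis of $L^2([-1,1],(1-x^2)^\alpha dx)$. Hence, as $m$ and $j$ vary, the corresponding functions $u$ form an orthogonal basis of $L^2(\Sigma(c,1))$.

If $m=0$, then $u$ is smooth on $\s S^2$. If $m\neq0$, then $u$ is bounded and $|du|=O((\sin r)^{\alpha-1})$, which is square integrable because $\alpha>0$. In both cases $u\in W^{1,2}$, and Lemma~\ref{lem:basis} applies.
\end{proof}

Let $\mathcal P_l$ denote the space of complex valued homogeneous polynomials of degree $l$ on $\R^n$, regarded as an $\s O_n$-module.

\begin{corollary}\label{cor:spindle}
The distinct eigenvalues of $\Sigma(2,8)$ are $2l(l+2)$, with $l\geq0$. The $l$-th eigenspace is isomorphic to the $\s O_2$-module $\mathcal P_l$, of dimension $l+1$.
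\end{corollary}

\begin{proof}
For $c=2$ we have $\nu=l/2$ with $l=|m|+2j$, and $8\nu(\nu+1)=2l(l+2)$. The eigenspace is therefore isomorphic to the span of the functions $e^{im\varphi}$ with $|m|\leq l$ and $m\equiv l \pmod 2$. This span is the restriction of $\mathcal P_l$ to the unit circle.
\end{proof}

\subsection{The spectrum of Hopf--Berger spheres}\label{subsec:HB}
Let $n\geq1$, and let $\mathcal H^{k,l}$ be the space of harmonic polynomials on $\C^{n+1}$ that are homogeneous of degree $k$ in $z$ and of degree $l$ in $\bar z$. Then $L^2(\s S^{2n+1})$ is the orthogonal sum of the spaces $\mathcal H^{k,l}$, with $k,l\geq0$. Let $V$ be the Hopf vector field $V_z=iz$. The Laplacian of $\s S^{2n+1}_\tau$ is
\[
\Delta_\tau=\Delta_1-(\tau^{-1}-1)V^2,
\]
see~\cite{Tanno,BBB}. On $\mathcal H^{k,l}$, the operator $\Delta_1$ is the scalar $(k+l)(k+l+2n)$ and $V$ is the scalar $i(k-l)$. Hence $\Delta_\tau$ acts on $\mathcal H^{k,l}$ by
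\begin{equation}\label{eq:eig}
E_\tau(k,l)=4kl+2n(k+l)+\frac{(k-l)^2}{\tau}.
\end{equation}

Every polynomial of bidegree $(k,l)$ is uniquely the sum of an element of $\mathcal H^{k,l}$ and $|z|^2$ times a polynomial of bidegree $(k-1,l-1)$. Let $\chi_{k,l}(A)$ be the trace of $u\mapsto u\circ A$ on $\mathcal H^{k,l}$, where $A\in\s U_{n+1}$. It follows that
\begin{equation}\label{eq:genchi}
\sum_{k,l\geq0}\chi_{k,l}(A)\,x^ky^l=\frac{1-xy}{\det(1-xA)\det(1-y\bar A)} .
\end{equation}
For $n=2$ this gives
\begin{equation}\label{eq:dim}
\dim\mathcal H^{k,l}=\tfrac12(k+1)(l+1)(k+l+2).
\end{equation}

Similarly, let $\mathcal E_k$ be the space of harmonic polynomials of degree $k$ on $\R^{n+2}$. It is the eigenspace of $\s S^{n+1}(2)$ for the eigenvalue
\[
e_k:=2k(k+n),
\]
and its character $\sigma_k$ satisfies
\begin{equation}\label{eq:gensigma}
\sum_{k\geq0}\sigma_k(A)\,x^k=\frac{1-x^2}{\det(1-xA)},\qquad A\in\s O_{n+2}.
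\end{equation}

\section{The spectrum and canonical variation metrics}\label{sec:canvar}

In this section we single out one Hopf--Berger metric by means of its transvections, and then we factor its heat trace.

\subsection{Vertical transvections and the separation of eigenvalues}\label{subsec:sep}
A Killing field is an \emph{infinitesimal transvection} at a point if its covariant derivative vanishes there. Let $\s H<\s K<\s G$ be compact Lie groups, and let $b$ be an invariant inner product on $\g g$. Put $\g m_1=\g k\cap\g h^\perp$ and $\g m_2=\g k^\perp$. The \emph{canonical variation} $\langle\cdot,\cdot\rangle_\lambda$ is the invariant metric on $\s G/\s H$ given by $\lambda b$ on $\g m_1$ and by $b$ on $\g m_2$.

We use the following result, which is~\cite[Proposition~3.7]{CORV} together with its proof. Suppose that the Killing field $\xi^*$ induced by $\xi\in\g m_1$ is an infinitesimal transvection of the fiber $\s K/\s H$ at the base point $o$. Then the only possibly non-zero components of $(\nabla\xi^*)_o$ are
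\begin{equation}\label{eq:trans}
2\langle\nabla_{v^*}\xi^*,w^*\rangle_\lambda=(2-\lambda)\,b([v,w],\xi),\qquad v,w\in\g m_2 .
\end{equation}

We apply this to the Hopf fibration. Let $\s G=\s U_{n+1}\times\s U_1$ act on $\s S^{2n+1}$ by $(A,\zeta)\cdot z=\zeta^{-1}Az$, and take $o=(0,\dots,0,1)$. The stabilizers of $o$ and of its Hopf circle are
\[
\s H=\{(\diag(A',\zeta),\zeta): A'\in\s U_n,\ \zeta\in\s U_1\},\qquad \s K=\s U_n\times\s U_1\times\s U_1 .
\]
Regard $\g g$ as block diagonal in $\g u_{n+2}$, and let $b(v,w)=-\frac12\tr(vw)$. Then $\g m_1$ is spanned by the unit vector $\xi=(\diag(0,\dots,0,i),-i)$, and $\g m_2$ consists of the elements
\[
\hat a=\left(\begin{pmatrix}0&a\\-\bar a^{\,t}&0\end{pmatrix},0\right),\qquad a\in\C^n .
\]
We have $b(\hat a,\hat a)=|a|^2$, $\hat a^*_o=(a,0)$ and $\xi^*_o=2V_o$. Therefore $\langle\cdot,\cdot\rangle_\lambda$ is the metric of $\s S^{2n+1}_\tau$ with $\tau=\lambda/4$.

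\begin{proposition}\label{prop:sep}
For the metric $\langle\cdot,\cdot\rangle_\lambda$ on $\s S^{2n+1}$, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\xi^*$ is an infinitesimal transvection at $o$;
\item[\textup{(ii)}] the eigenvalue on $\mathcal H^{k,l}$ is the sum of a function of $k$ and a function of $l$;
\item[\textup{(iii)}] $\lambda=2$, that is, $\tau=\frac12$.
\end{enumerate}
In this case the eigenvalue on $\mathcal H^{k,l}$ is $e_k+e_l$.
\end{proposition}

\begin{proof}
The fiber is a circle, so $\xi^*$ restricts to a parallel field on it. Moreover, $b([\hat a,\widehat{ia}],\xi)=-|a|^2$. By Equation~\eqref{eq:trans}, (i) is equivalent to (iii). On the other hand, Equation~\eqref{eq:eig} can be rewritten as
\[
E_{\lambda/4}(k,l)=e_k+e_l+\frac{2(2-\lambda)}{\lambda}\,(k-l)^2 .
\]
The coefficient of $kl$ vanishes precisely when $\lambda=2$. This gives the equivalence of (ii) and (iii), and the last assertion.
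\end{proof}

\subsection{The factorization of the heat trace}\label{subsec:factor}
The multiplicities of $\s S^{2n+1}_{1/2}$ are not products of a function of $k$ and a function of $l$. However, $\mathcal H^{k,l}$ and $\mathcal H^{l,k}$ have the same eigenvalue, so only their sum matters.

Let $\s L=\s O_n\times\s U_1$. This group acts isometrically on $\s S^{2n+1}_{\tau}\subset\C^n\oplus\C$ and on $\s S^{n+1}\subset\R^n\oplus\C$, in both cases by $(R,\zeta)\cdot(a,z)=(Ra,\zeta z)$. It acts on $\mathcal P_l$ through $\s O_n$, and we denote the character of $\mathcal P_l$ by $\pi_l$.

\begin{theorem}\label{th:factor}
For all $k,l\geq0$, the following identity of characters of $\s L$ holds:
\begin{equation}\label{eq:char}
\chi_{k,l}+\chi_{l,k}=\sigma_k\pi_l+\sigma_l\pi_k .
\end{equation}
Consequently, for every $\gamma\in\s L$ and $t>0$, the Laplacian of $\s S^{2n+1}_{1/2}$ satisfies
\begin{equation}\label{eq:heat}
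\tr\bigl(\gamma\, e^{-t\Delta_{1/2}}\bigr)=\Bigl(\sum_{k\geq0}\sigma_k(\gamma)e^{-te_k}\Bigr)\Bigl(\sum_{l\geq0}\pi_l(\gamma)e^{-te_l}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\gamma=(R,\zeta)$, and put
\[
\Phi(x)=\frac{1}{\det(1-xR)}=\sum_{l\geq0}\pi_l(\gamma)x^l,\qquad F(x)=\frac1{1-\zeta x},\qquad G(x)=\frac1{1-\bar\zeta x}.
\]
Since $|\zeta|=1$, we have
\begin{equation}\label{eq:partial}
(1-xy)F(x)G(y)=F(x)+G(y)-1 .
\end{equation}
As $R$ is real, Equations~\eqref{eq:genchi} and~\eqref{eq:partial} give
\[
\sum_{k,l}\chi_{k,l}(\gamma)x^ky^l=\Phi(x)\Phi(y)\bigl(F(x)+G(y)-1\bigr).
\]
Equation~\eqref{eq:gensigma}, together with Equation~\eqref{eq:partial} for $y=x$, gives
\[
\sum_{k,l}\sigma_k(\gamma)\pi_l(\gamma)x^ky^l=\Phi(x)\Phi(y)\bigl(F(x)+G(x)-1\bigr).
\]
Add to each of these series the one obtained by exchanging $x$ and $y$. In both cases the result is
\[
\Phi(x)\Phi(y)\bigl(F(x)+G(x)+F(y)+G(y)-2\bigr).
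\]
Comparing the coefficients of $x^ky^l$ proves Equation~\eqref{eq:char}.

By Proposition~\ref{prop:sep}, the left-hand side of Equation~\eqref{eq:heat} is $\sum_{k,l}\chi_{k,l}(\gamma)e^{-t(e_k+e_l)}$. This series converges absolutely, and the exponential is symmetric in $k$ and $l$. Hence Equation~\eqref{eq:heat} follows from Equation~\eqref{eq:char}.
\end{proof}

The first factor in Equation~\eqref{eq:heat} is the heat trace of $\s S^{n+1}(2)$. For $n=2$, Corollary~\ref{cor:spindle} identifies the second one.

\section{Singular spaces isospectral to smooth manifolds}\label{sec:proofs}

From now on $n=2$, so that $e_k=2k(k+2)$ and $\s L=\s O_2\times\s U_1$. We let $\s L$ act diagonally on $X=\s S^3(2)\times\Sigma(2,8)$, where the action on the spindle is through $\s O_2$.

\begin{theorem}\label{th:equiv}
For every $\mu\geq0$, the $\mu$-eigenspaces of $\s S^5_{1/2}$ and of $X$ are isomorphic $\s L$-modules.
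\end{theorem}

\begin{proof}
Let $I_\mu=\{(k,l):e_k+e_l=\mu\}$. By Proposition~\ref{prop:sep}, the $\mu$-eigenspace of $\s S^5_{1/2}$ is $\bigoplus_{I_\mu}\mathcal H^{k,l}$. By Lemma~\ref{lem:basis} and Corollary~\ref{cor:spindle}, that of $X$ is isomorphic to $\bigoplus_{I_\mu}\mathcal E_k\otimes\mathcal P_l$. The finite set $I_\mu$ is invariant under $(k,l)\mapsto(l,k)$. Summing Equation~\eqref{eq:char} over $I_\mu$ shows that the two modules have the same character.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The isospectrality follows from Theorem~\ref{th:equiv} by taking dimensions. Explicitly, it is the identity
\[
\dim\mathcal H^{k,l}+\dim\mathcal H^{l,k}=(k+1)^2(l+1)+(l+1)^2(k+1).
\]
By Equation~\eqref{eq:spindle}, the space $X$ has cone angle $4\pi$ along the product of $\s S^3$ with the two poles, and is smooth elsewhere. By Remark~\ref{rem:density}, these singularities cannot be removed by an isometry.
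\end{proof}

\begin{remark}
The singularities of the spindle alone are audible. By the Euler--Maclaurin formula, its heat trace is
\[
\sum_{l\geq0}(l+1)e^{-2tl(l+2)}=\frac1{4t}+\frac5{12}+O(t),
\]
whereas the constant term for a smooth closed connected surface is $\chi/6\leq\frac13$. In Theorem~A, the contribution of the singular set is matched by a difference in curvature. Both spaces have volume $\pi^3/\sqrt2$, but the scalar curvature is $22$ on $\s S^5_{1/2}$ and $28$ on the regular part of $X$.
\end{remark}

Next we show that the parameters are forced.

\begin{proof}[Proof of Theorem~B]
One implication is Theorem~A. For the other, assume that $\s S^5_\tau$ and $\s S^3(\kappa_1)\times\Sigma(c,\kappa_2)$ are isospectral.

By Equation~\eqref{eq:eig}, the first positive eigenvalue of $\s S^5_\tau$ is the smaller of $E_\tau(1,0)=E_\tau(0,1)=4+\tau^{-1}$ and $E_\tau(1,1)=12$, and no other pair $(k,l)$ attains it. By Equation~\eqref{eq:dim}, its multiplicity is $6$ if $\tau>\frac18$, and at least $8$ otherwise.

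The first positive eigenvalue of $\s S^3(\kappa_1)$ is $3\kappa_1$, with multiplicity $4$. By Lemma~\ref{lem:spindle}, that of the spindle has multiplicity $1$, $3$ or $2$, according to whether $c<1$, $c=1$ or $c>1$. So the first positive eigenvalue of the product has multiplicity at most $7$. This multiplicity is $6$ only if $c>1$ and both factors have the same first positive eigenvalue. We conclude that
\begin{equation}\label{eq:first}
\tau>\tfrac18,\qquad c>1,\qquad 4+\tau^{-1}=3\kappa_1=\kappa_2\,c^{-1}(c^{-1}+1).
\end{equation}
In particular, $8+2\tau^{-1}$ is an eigenvalue of the product. Hence there are $k,l\geq0$ with
\[
4kl+4(k+l)+\tau^{-1}(k-l)^2=8+2\tau^{-1}.
\]
We distinguish three cases.
\begin{itemize}
\item If $|k-l|\geq2$, the left-hand side is at least $8+4\tau^{-1}$, which is impossible.
\item If $|k-l|=1$, then $4kl+4(k+l)=8+\tau^{-1}$ lies strictly between $8$ and $16$. This is impossible, because that expression equals $4$ or is at least $20$.
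\item If $k=l$, then $4k(k+2)=8+2\tau^{-1}$ lies strictly between $8$ and $24$. This forces $k=1$ and $\tau=\frac12$.
\end{itemize}
Thus $\tau=\frac12$, and $\kappa_1=2$ by Equation~\eqref{eq:first}.

Now Theorem~A shows that $\s S^3(2)\times\Sigma(c,\kappa_2)$ and $X$ have the same heat trace. Dividing by the heat trace of $\s S^3(2)$, we find that $\Sigma(c,\kappa_2)$ is isospectral to $\Sigma(2,8)$. Since $c>1$, the second distinct positive eigenvalue of $\Sigma(c,\kappa_2)$ corresponds to $\nu=\min\{1,2/c\}$. Its multiplicity is $1$ if $c<2$, it is $2$ if $c>2$, and it is $3$ if $c=2$. Therefore $c=2$, and Equation~\eqref{eq:first} gives $\kappa_2=8$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Put $\omega=e^{2\pi i/p}$. Let $\Gamma\cong\Z_p$ be the subgroup of $\s L$ generated by $(R,\omega^q)$, where $R$ is the rotation by $2\pi/p$. This generator has eigenvalues $\omega,\omega^{-1},\omega^q$ on $\C^2\oplus\C$. Hence $\Gamma$ acts freely on $\s S^5_{1/2}$, with quotient $L$. Its eigenvalues on the real vector space $\R^2\oplus\C$ are $\omega^{\pm1}$ and $\omega^{\pm q}$. Hence $\Gamma$ acts freely on $\s S^3$, and so on $X$.

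The quotient $X/\Gamma$ is locally isometric to $X$, so it is a singular closed cone-manifold. The eigenspaces of both quotients are the $\Gamma$-fixed subspaces of the eigenspaces upstairs. By Theorem~\ref{th:equiv} they have the same dimensions, which proves (i).

For (ii), let $Y$ be either $L$ or $X/\Gamma$, and equip $B\times Y$ with the metric $g_B+f^2g_Y$. In the second case this is a cone-manifold with cone angle $4\pi$, as one sees by multiplying the radial coordinate by $f$. Let $v$ be an eigenfunction of $Y$ with eigenvalue $\mu$, and let $u\in C^\infty(B)$. Then $uv\in W^{1,2}(B\times Y)$, and away from the singular set
\[
\Delta(uv)=(D_\mu u)\,v,\qquad D_\mu u=\Delta_Bu-5\,du(\grad\log f)+\mu f^{-2}u .
\]
The operator $D_\mu$ is elliptic and symmetric on $L^2(B,f^5d\vol_B)$, so it has an orthogonal basis of smooth eigenfunctions. Let $v$ run through an orthogonal basis of eigenfunctions of $Y$, and let $u$ run through such a basis for the corresponding $D_\mu$. The products $uv$ form an orthogonal basis of $L^2(B\times_fY)$.

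By Lemma~\ref{lem:basis}, the spectrum of $B\times_fY$ is the union of the spectra of the operators $D_\mu$, where $\mu$ runs through the spectrum of $Y$ with multiplicities. By (i), this union is the same for both choices of $Y$. Finally, taking $B$ of dimension $d-5$ gives examples in every dimension $d>5$.
\end{proof}

\end{document}
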